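\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\g{\gamma}
\def\G{\Gamma}
\def\wt{\widetilde}
\def\BR{{\mathbb R}}
\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cD{{\mathcal D}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}
\newcommand{\lft}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spc}{sp}

\title{Explicit solution of the inverse problem for the skew-self-adjoint Dirac-type system: Weyl functions with arbitrary delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

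\begin{document}
\maketitle

\begin{abstract}
The inverse problem for the skew-self-adjoint Dirac-type system is studied for Weyl functions $\sum_d\phi_d(\la)\exp\{-2i\la d\}$, where $\phi_d$ are arbitrary strictly proper rational matrix functions and $d\ge0$ are arbitrary delays. The potential is shown to be pseudo-exponential on every interval where it is smooth, and its singular support is found. It is recovered explicitly on the largest initial interval where it is piecewise smooth. For a finite scalar sum this interval is the whole semi-axis if and only if the differences of the delays are commensurate. For finite matrix sums the corresponding condition on the delays is always sufficient, and if it fails, the potential is generically nowhere smooth after a certain point.
\end{abstract}

{MSC(2020): 34A55; 34B20; 34L40; 34A05}

\section{Introduction}\label{intro}

We consider the skew-self-adjoint Dirac-type system
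\begin{equation}\label{sys}
\frac{d}{dx}u(x,\la)=\big(i\la j+jV(x)\big)u(x,\la),\quad x\ge0,\qquad u(0,\la)=I_{2p},
\end{equation}
where
\[
j=\begin{bmatrix}I_p&0\\0&-I_p\end{bmatrix},\qquad V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},
\]
and the $p\times p$ potential $v$ is locally bounded. The general procedure to recover $v$ from the Weyl function $\vp$ requires the inversion of a family of integral operators, see \cite{FKS,FKRS,SSR}.

If $\vp$ is rational and strictly proper, then $v$ is a pseudo-exponential potential, which is written down in terms of matrix exponentials. This is a result of Gohberg, Kaashoek and Sakhnovich \cite{GKS}, extended to rectangular potentials in \cite{FKKS}. Fritzsche, Kirstein and Sakhnovich \cite[Theorem 4.9]{FKS} solved the inverse problem explicitly for
\begin{equation}\label{old}
\vp(\la)=\phi(\la)\exp\{-2i\la D\}R,
\end{equation}
where $\phi$ is rational and strictly proper and $D\ge0$ is diagonal. They assume that $R$ is unitary, which makes the integral operators semiseparable, and that certain Sylvester equations are solvable. A related class of canonical systems is treated in \cite{SK}. To our knowledge, \eqref{old} is the widest class of Weyl functions with delays for which system \eqref{sys} has been recovered explicitly.

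In this paper we deal with all Weyl functions of the form
\begin{equation}\label{new}
\vp(\la)=\sum_{d\in\cD}\phi_d(\la)\exp\{-2i\la d\},
\end{equation}
where $\phi_d$ are strictly proper rational matrix functions and the set of delays $\cD\subset[0,\infty)$ is finite or locally finite. We determine exactly where the potential has an explicit form.

First, $v$ is recovered layer by layer on an interval $[0,l_*)$, and it is not piecewise smooth on any longer interval (Theorem \ref{layers}). Next, we attach to $\vp$ a discrete potential $\g(x)$, given by a sum over walks. Our main result (Theorem \ref{main}) states that on every interval, also beyond $l_*$,
\[
v\text{ is }C^\infty\quad\Longleftrightarrow\quad\g\equiv0\quad\Longleftrightarrow\quad v\text{ is pseudo-exponential}.
\]
Finally, for finite sums we find the condition on the delays under which $l_*=\infty$. In the matrix case it is sufficient for all coefficients and necessary for generic ones (Theorem \ref{matrix}). In the scalar case it is necessary for all coefficients (Theorem \ref{scalar}). For instance, if $\vp$ is scalar with the delays $0,a,b$ and $a/b$ is irrational, then $v$ is explicit on $[0,a+b)$ and nowhere smooth on $(a+b,\infty)$. It follows that the Sylvester equations are not needed for \eqref{old}, and that the unitarity of $R$ can be dropped precisely when the differences of the diagonal entries of $D$ are commensurate.

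Several of the tools are classical. Layer stripping goes back to the Schur algorithm, see \cite{BK}, and almost periodic expansions for layered media are studied in \cite{Gi}. The uniqueness argument in Lemma \ref{basic} follows \cite{Be}. Lemma \ref{finite} adapts the dimension count of Elek \cite{El} and contains a formal analogue of Ritt's theorem on quotients of exponential sums \cite{Ri}. The threshold $a+b$ is familiar from the theorem of Fine and Wilf \cite{FW} and from almost periodic factorization \cite{BKS}.

Section \ref{prel} contains the preliminaries, and Section \ref{strip} the explicit procedure. The main theorem is proved in Section \ref{sing}. Commensurability is the subject of Section \ref{comm}.

We put $e_a=\exp\{-2i\la a\}$ and $f^\#(\la)=f(\overline\la)^*$. A function of $\la$ is called \emph{bounded} if it is bounded in some halfplane $\Im\la<-M$, and $f=O(e_a)$ means that $e_{-a}f$ is bounded. The potential is \emph{smooth} on an open interval if it coincides there almost everywhere with a $C^\infty$ function. A point $x>0$ is \emph{singular} if $v$ is smooth in no neighbourhood of $x$. Finally, $I=I_p$.

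\section{Weyl functions. Preliminaries}\label{prel}

Put $W(x)=e^{-ix\la}u(x,\la)^{-1}$ and $E(x)=\diag\{e_xI,I\}$. Let $W_x$ be the function $W$ for the potential $v(x+\cdot)$. By \eqref{sys},
\[
W(x)^\#=W(x)^{-1},\qquad \det W(x)=e_{px},\qquad W(x+y)=W(x)W_x(y).
\]
We also have the standard representation
\begin{equation}\label{rep}
W(x)=E(x)+\int_0^xe_tK(x,t)\,dt,
\end{equation}
where the block columns of $K$ solve the Volterra equations
\begin{align*}
K_1(x,t)&=\col{0}{v(x-t)^*}+\int_0^tK_2(x-t+s,s)v(x-t+s)^*ds,\\
K_2(x,t)&=-\col{v(t)}{0}-\int_t^xK_1(s,t)v(s)\,ds.
\end{align*}
Thus $K$ is bounded on the triangle $0\le t\le x\le l$, and it is $C^\infty$ on this triangle if $v\in C^\infty[0,l]$.

\begin{Dn}
A bounded analytic $p\times p$ matrix function $\vp$ is a \emph{Weyl function of $v$ on $[0,l]$} if
\[
W(x)^\#\col{\vp}{I}=e^{ix\la}u(x,\la)\col{\vp}{I}
\]
is bounded uniformly in $0\le x\le l$. It is the \emph{Weyl function of $v$} if this holds for every $l$.
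\end{Dn}

This is the definition of \cite{FKS}, except that the halfplane may depend on $l$.

\begin{La}\label{basic}
Let $\vp$ be a Weyl function of $v$ on $[0,l]$.

{\rm(a)} For $0\le x\le l$ we have
\[
W(x)=L(x)B(x),\qquad L(x):=\begin{bmatrix}e_xI&\vp\\0&I\end{bmatrix},
\]
where $B(x)$ and $B(x)^{-1}$ are bounded uniformly in $x$.

{\rm(b)} An analytic function $\wt\vp$ is also a Weyl function of $v$ on $[0,l]$ if and only if $\wt\vp-\vp=O(e_l)$.

{\rm(c)} If $\vp$ is also a Weyl function of $\wt v$ on $[0,l]$, then $\wt v=v$ almost everywhere on $[0,l]$.
\end{La}

\begin{proof}
The first block column of $B^{-1}=W^\#L$ is bounded by \eqref{rep}, and the second one by definition. Since $\det B=1$, we obtain (a). Part (b) follows from
\[
W(x)^\#\col{\wt\vp}{I}=B(x)^{-1}\col{e_{-x}(\wt\vp-\vp)}{I}.
\]
In (c), the entire functions $W^\#\wt W=B^{-1}\wt B$ and $\wt W^\#W$ are bounded for $\Im\la<-M$. The operation $\#$ interchanges them, so they are bounded for $\Im\la>M$. By \eqref{rep} they are bounded in the remaining strip and tend to $I_{2p}$ along the real axis. Hence $\wt W(x)=W(x)$ for $x\le l$.
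\end{proof}

In particular, if $R_1$ and $R_2$ are constant unitary matrices, then $R_1\vp R_2$ corresponds to $R_1vR_2$. So zero rows and columns of $\vp$ are zero in $v$ as well, and rectangular Weyl functions are covered by adding zeros.

\begin{Dn}
The class $\cE$ consists of the functions
\begin{equation}\label{lap}
\vp(\la)=-\int_0^\infty e_xk(x)\,dx,\qquad\|k(x)\|\le Ce^{cx},
\end{equation}
such that $k$ is piecewise an exponential polynomial, with finitely many pieces in each finite interval.
\end{Dn}

Such a $k$ is a locally finite sum of terms $k_d(x-d)\chi_{(d,\infty)}(x)$ with exponential polynomials $k_d\ne0$. This gives the expansion \eqref{new}, in the sense that $\vp=\sum_{d<l}\phi_de_d+O(e_l)$ for every $l$. We call $\phi_0$ the \emph{constant term}, with $\phi_0=0$ if $0\notin\cD$. The expansion is unique, since a finite sum $\sum f_ae_a$ with rational coefficients is $O(e_l)$ only if $f_a=0$ for $a<l$.

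All finite sums \eqref{new} belong to $\cE$. The class $\cE$ is closed under sums and products. It is also closed under $\vp\mapsto(I+\vp)^{-1}-I$. Indeed, the resolvent of an exponentially bounded convolution kernel is exponentially bounded, and only finitely many terms of
\[
(I+\vp)^{-1}=\sum_{n\ge0}\big((I+\phi_0)^{-1}(\phi_0-\vp)\big)^n(I+\phi_0)^{-1}
\]
contribute to a given finite interval. Hence $\cE$ is preserved by the transformations
\[
U\lft{\vp}:=(U_{11}\vp+U_{12})(U_{21}\vp+U_{22})^{-1},
\]
where $U=\{U_{rs}\}_{r,s=1}^2$ is rational and $U(\infty)=I_{2p}$. The constant term of $U\lft{\vp}$ is $U\lft{\phi_0}$.

We use two known results. The first is a special case of \cite[Theorem 2.3]{FKS}: \emph{every function \eqref{lap} is the Weyl function of a locally bounded potential.} From now on $\vp\in\cE$ and $v$ denotes this potential. The second result concerns rational Weyl functions.

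\begin{Pn}[{\cite{GKS}; see also \cite[Section 2]{FKKS}}]\label{PE}
Let $\psi(\la)=i\mathcal C(\la I_n-\mathcal A)^{-1}\mathcal B$ be a minimal realization of a strictly proper rational function $\psi\neq0$. The Riccati equation
\[
\mathcal AY-Y\mathcal A^*-iY\mathcal C^*\mathcal CY+i\mathcal B\mathcal B^*=0
\]
has a solution $Y>0$. Put
\begin{gather*}
\theta_1=Y^{1/2}\mathcal C^*,\qquad\theta_2=Y^{-1/2}\mathcal B,\qquad\alpha=Y^{-1/2}\mathcal AY^{1/2}+i\theta_2\theta_2^*,\\
\Lambda(x)=[e^{-ix\alpha}\theta_1\quad e^{ix\alpha}\theta_2],\qquad\Sigma(x)=I_n+\int_0^x\Lambda(t)j\Lambda(t)^*dt.
\end{gather*}
Then $\Sigma(x)>0$ for $x\ge0$, and $\psi$ is the Weyl function of
\begin{equation}\label{vpsi}
v_\psi(x)=2\theta_1^*e^{ix\alpha^*}\Sigma(x)^{-1}e^{ix\alpha}\theta_2.
\end{equation}
The function $w_\psi(x)=I_{2p}+i\Lambda(x)^*\Sigma(x)^{-1}(\la I_n-\alpha)^{-1}\Lambda(x)$ satisfies $w_\psi^\#=w_\psi^{-1}$ and $w_\psi(0)\lft{0}=\psi$. For the potential $v_\psi$ we have
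\begin{equation}\label{Wpsi}
W(x)=w_\psi(0)E(x)w_\psi(x)^{-1}.
\end{equation}
\end{Pn}

For $\psi=0$ we put $v_\psi=0$ and $w_\psi=I_{2p}$. The potentials $v_\psi$ are real analytic on $[0,\infty)$. By \eqref{Wpsi}, the Weyl function of $v_\psi(x+\cdot)$ is $w_\psi(x)\lft{0}$. We say that $v$ is \emph{pseudo-exponential on $(l_1,l_2)$} if, for some $\psi$, we have $v(x)=v_\psi(x-l_1)$ almost everywhere on this interval.

\section{Recovery of the potential layer by layer}\label{strip}

Put $x_0=0$ and $\vp_0=\vp$. Given $x_n$ and $\vp_n\in\cE$, let $\psi_n$ be the constant term of $\vp_n$, and let $w_n=w_{\psi_n}$. If $\vp_n=\psi_n$, we put $x_{n+1}=\infty$ and stop. Otherwise, let $\delta_n$ be the least positive delay of $\vp_n$, and put
\begin{equation}\label{step}
x_{n+1}=x_n+\delta_n,\qquad
\omega_n=e_{-\delta_n}\cdot\big(w_n(0)^{-1}\lft{\vp_n}\big),\qquad
\vp_{n+1}=w_n(\delta_n)\lft{\omega_n}.
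\end{equation}
This is well defined. Indeed, $U=w_n(0)^{-1}$ satisfies $U_{11}\psi_n+U_{12}=0$, and so
\[
U\lft{\vp_n}=U_{11}(\vp_n-\psi_n)(U_{21}\vp_n+U_{22})^{-1}.
\]
The least delay of this function is exactly $\delta_n$. Thus $\omega_n$ and $\vp_{n+1}$ belong to $\cE$, and the constant term of $\omega_n$ is not zero. The latter means that
\begin{equation}\label{U}
U_{n+1}\lft{0}\ne0,\qquad\text{where}\quad U_{n+1}:=w_n(\delta_n)^{-1}w_{n+1}(0).
\end{equation}
Each $\psi_n$ is obtained from finitely many $\phi_d$ by algebraic operations and matrix exponentials. We put $l_*=\sup_nx_n\in(0,\infty]$.

\begin{Tm}\label{layers}
Let $\vp\in\cE$. Then the solution of the inverse problem on $[0,l_*)$ is given by \eqref{vpsi}, \eqref{step} and
\begin{equation}\label{sol}
v(x)=v_{\psi_n}(x-x_n)\qquad(x_n<x<x_{n+1}).
\end{equation}
Every finite $x_n$ with $n\ge1$ is singular. Hence $l_*$ is the least accumulation point of the singular points, and $l_*=\infty$ if there is none.
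\end{Tm}

\begin{proof}
Assume that $\vp_n$ is the Weyl function of $v(x_n+\cdot)$, which is true for $n=0$. Since $\vp_n-\psi_n=O(e_l)$ for all finite $l\le x_{n+1}-x_n$, parts (b) and (c) of Lemma \ref{basic} give \eqref{sol}. If $x_{n+1}<\infty$, then \eqref{Wpsi} and \eqref{step} yield
\[
W_{x_n}(\delta_n)^\#\col{\vp_n}{I}=w_n(\delta_n)E(-\delta_n)w_n(0)^{-1}\col{\vp_n}{I}=\col{\vp_{n+1}}{I}\Theta,
\]
where $\Theta-I\in\cE$, so that $\Theta^{-1}$ is bounded. Multiplying by $W_{x_{n+1}}(y)^\#$ from the left, we see that $\vp_{n+1}$ is the Weyl function of $v(x_{n+1}+\cdot)$. This proves \eqref{sol} by induction.

Suppose that $v$ is smooth near $x_{n+1}$. Then the real analytic functions $v_{\psi_n}(\delta_n+\cdot)$ and $v_{\psi_{n+1}}$ have the same Taylor series at $0$, and so they coincide. By Lemma \ref{basic}(b), their rational Weyl functions $w_n(\delta_n)\lft{0}$ and $\psi_{n+1}$ coincide too. This contradicts \eqref{U}.
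\end{proof}

\section{Discrete potential and singularities of $v$}\label{sing}

Let $\cR$ be the ring of formal series $f=\sum_{m\ge m_0}\la^{-m}f_m$, where each $f_m$ is a finite linear combination of the $e_a$, $a\in\BR$. It is an integral domain with the involution $\#$. We use matrices over $\cR$, and we identify rational functions with their Laurent series at infinity. The \emph{spectrum} $\spc f$ is the set of frequencies $a$ such that $e_a$ occurs in some $f_m$. The projection $P_l$ keeps the terms with $0\le a\le l$. We write $f\equiv g$ if $f-g$ contains only negative powers of $\la$. We call $f$ \emph{finite} if it is a finite sum $\sum f_a(\la)e_a$ with rational $f_a$. Finite elements are also treated as functions of $\la$.

For $l\ge0$ and $\spc b\subset[0,l]$ consider the system
\begin{equation}\label{disc}
F=P_l(\vp G),\qquad G+P_l(\vp^\#F)=b.
\end{equation}
Only the delays $d\le l$ matter here. Since $\phi_d\equiv0$, the system has a unique solution, which is obtained by iteration and has spectrum in $[0,l]$. For $b=I$ we denote the solution by $F_l$, $G_l$, and we denote by $X_l$ the block column formed by $F_l$ and $G_l$. Note that $F_l\equiv0$ and $G_l\equiv I$.

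\begin{Dn}
The \emph{discrete potential} $\g(l)$ is the coefficient of $e_l$ in $F_l$. That is,
\begin{equation}\label{gamma}
\g(l)=\sum_{n\ge0}(-1)^n\sum\phi_{t_{2n+1}-t_{2n}}\,\phi^\#_{t_{2n-1}-t_{2n}}\cdots\phi^\#_{t_1-t_2}\,\phi_{t_1-t_0},
\end{equation}
where the inner sum is taken over the walks $0=t_0,t_1,\dots,t_{2n+1}=l$ in $[0,l]$ for which all the subscripts are delays.
\end{Dn}

Each coefficient of the formal series \eqref{gamma} in $1/\la$ is a finite sum. The definition is modelled on the formula $v(l)=(S_l^{-1}k)(l)$ of \cite[Remark 3.1]{FKS}, where $S_l$ is the identity plus the product of the operator of convolution with $k$ in $L^2_p(0,l)$ and its adjoint.

In the next three lemmas we fix $0\le l_1<l_2<\infty$ and discard the terms of $\vp$ with $d>l_2$. This does not change $\g$ on $[0,l_2]$, and by Lemma \ref{basic}(b) the remaining finite sum $\vp$ is still a Weyl function of $v$ on $[0,l_2]$. Let $\G$ be the additive group generated by its delays.

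\begin{La}\label{vanish}
If $v$ is smooth on $(l_1,l_2)$, then $\g$ vanishes on $(l_1,l_2)$.
\end{La}

\begin{proof}
\emph{Step 1.} Let $h_0$ be the delta function and $h_m(t)=t_+^{m-1}/(m-1)!$ for $m\ge1$. Denote by $\cS_r$ the class of distributions on $\BR$ of the form
\[
f(t)=\sum_{m=0}^r\sum_ac_{m,a}h_m(t-a)+g(t),
\]
where the sums are finite and $g^{(r)}$ is locally bounded. The coefficients $c_{m,a}$ are unique. To $f\in\cS:=\bigcap_r\cS_r$ we assign the symbol
\[
\sigma f=\sum_{m,a}c_{m,a}(2i\la)^{-m}e_a\in\cR.
\]
If $f$ is smooth on an open set, then $\spc\sigma f$ does not meet this set. For $\check f(t)=f(-t)^*$ we have $\sigma\check f=(\sigma f)^\#$. If one of $f,g\in\cS$ has compact support, then $f*g\in\cS$ and $\sigma(f*g)=\sigma f\,\sigma g$. To see this, cut off each $h_m$ by a smooth function equal to $1$ near $0$, and use $h_m*h_n=h_{m+n}$.

The function $k$ from \eqref{lap}, extended by zero, belongs to $\cS$, and $\sigma k=-\vp$. Its derivative is a measure. So convolution with $k$ or $\check k$ maps compactly supported elements of $\cS_r$ into $\cS_{r+1}$.

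\emph{Step 2.} Let $0<l\le l_2$. By \eqref{rep}, $W(l)$ is the Laplace transform of a distribution $\mathsf W\in\cS_0$ supported in $[0,l]$. Denote its block rows by $\mathsf W_1$ and $\mathsf W_2$. By Lemma \ref{basic}(a),
\[
[I\ \ -\vp]W(l)=O(e_l),\qquad W(l)^\#\col{\vp}{I}=O(1).
\]
The Paley--Wiener theorem now gives
\[
\mathsf W_1=-k*\mathsf W_2\ \text{ on }(-\infty,l),\qquad\mathsf W_2=\check k*\mathsf W_1\ \text{ on }(0,\infty).
\]
Multiplication by $\chi_{[0,l]}$ maps functions from $\cS_{r+1}$ into $\cS_{r+1}$. Hence $\mathsf W\in\cS_r$ implies $\mathsf W\in\cS_{r+1}$, and so $\mathsf W\in\cS$. The symbol $\mathbf W(l)=\sigma\mathsf W$ has spectrum in $[0,l]$ and satisfies $\mathbf W(l)\equiv E(l)$ and
\begin{equation}\label{symb}
\spc\big([I\ \ -\vp]\mathbf W(l)\big)\subset[l,\infty),\qquad\spc\big([\vp^\#\ \ I]\mathbf W(l)\big)\subset(-\infty,0].
\end{equation}

Split $\mathbf W(l)$ into the parts with spectra in the cosets of $\G$. Each part satisfies \eqref{symb}. If a coset contains neither $0$ nor $l$, then its part solves \eqref{disc} with $b=0$ and therefore vanishes. Thus
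\begin{equation}\label{cosets}
\spc\mathbf W(l)\subset\G\cup(l+\G).
\end{equation}
If $l\notin\G$, then the $\G$-part of the second block column of $\mathbf W(l)$ solves \eqref{disc} with some $b$ such that $\spc b=\{0\}$ and $b\equiv I$. So this part equals $X_lb$, and $b$ is invertible.

\emph{Step 3.} Let $l_1<x<l_2$. As $\G$ is countable, we can choose $l_1<s<x<t<l_2$ with $s,\,t,\,t-s\notin\G$. Since $v\in C^\infty[s,t]$, the kernel in the representation \eqref{rep} of $W_s(t-s)$ is $C^\infty$ on $[0,t-s]$. Hence $W(t)=W(s)W_s(t-s)$ implies
\[
\mathbf W(t)=\mathbf W(s)\big(a_0(\la)+a_1(\la)e_{t-s}\big)
\]
with formal series $a_0$, $a_1$ in $1/\la$. By \eqref{cosets}, the spectrum of $\mathbf W(s)e_{t-s}$ does not meet $\G$. So the $\G$-part of $\mathbf W(t)$ has spectrum in $[0,s]$, and then $\spc X_t\subset[0,s]$. Consequently $X_t$ solves \eqref{disc} also for $l=x$. Thus $X_x=X_t$ and $\g(x)=0$.
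\end{proof}

We turn to the converse.

\begin{La}\label{gap}
Let $\g$ vanish on $(l_1,l_2)$. Put $X=X_{l_1}$, $F=F_{l_1}$, $G=G_{l_1}$ and $A=G+\vp^\#F$. Then
\begin{equation}\label{spec}
\spc X\subset[0,l_1],\qquad\spc(F-\vp G)\subset[l_2,\infty),\qquad\spc A\subset(-\infty,0].
\end{equation}
Moreover, $c:=X^\#X$ satisfies $\spc c=\{0\}$ and $c\equiv I$.
\end{La}

\begin{proof}
Modulo $\la^{-r}$, the series $X_l$ is a sum over those walks, from a fixed finite set, which stay in $[0,l]$. So it is a right-continuous step function of $l$. Its left limit at $x$ is the solution of \eqref{disc} with the projection on $[0,x)$ in place of $P_x$.

If $x>0$ and $\g(x)=0$, then $e_x$ does not occur in $F_x$, and hence it does not occur in $G_x=I-P_x(\vp^\#F_x)$. In this case $X_x$ solves the system on $[0,x)$, and there is no jump at $x$. Thus $X_l=X$ for $l_1\le l<l_2$, which gives \eqref{spec}.

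By \eqref{spec}, the series $c=F^\#(F-\vp G)+A^\#G$ has non-negative spectrum. Since $c=c^\#$ and $c\equiv I$, the spectrum is $\{0\}$.
\end{proof}

The spectrum of $X$ may be infinite for all we know. However, the projection on the range of $X$ is always finite. This is the key point of the proof.

\begin{La}\label{finite}
Under the conditions of Lemma \ref{gap}, the matrix $\Pi=Xc^{-1}X^\#$ is finite.
\end{La}

\begin{proof}
\emph{Step 1.} Fix $0<\ve<l_2-l_1$ and put $l=l_1+\ve$. If $\spc y\subset[0,\ve]$, then by \eqref{spec} the product $Xy$ solves \eqref{disc} with $b=P_\ve(Ay)$. Since $A\equiv I$, the map $y\mapsto P_\ve(Ay)$ is a bijection of the set of series with spectrum in $[0,\ve]$, and it preserves the leading term in $\la$. Hence every solution of \eqref{disc} with $\spc b\subset[0,\ve]$ has the form $Xy$, where $y$ and $b$ have the same leading term.

\emph{Step 2.} We construct finite solutions of this kind. Let $Q_n$ be the set of sums of at most $n$ elements of $\cD\cup(-\cD)$, with $Q_0=\{0\}$. Let $q_n$ and $q_n'$ be the numbers of points of $Q_n$ in $[0,l]$ and in $[0,\ve]$, respectively. We claim that
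\begin{equation}\label{folner}
2p(q_{n+1}-q_n)<q'_{n+1}\quad\text{for some }n.
\end{equation}
The group $\G$ is discrete or dense. In both cases $\G\cap[0,l]$ is covered by finitely many, say $\varkappa$, intervals $a+[0,\ve]$ with $a\in\G$. Choose $s\ge1$ such that all these $a$ lie in $Q_s$. Then $q_n\le\varkappa q'_{n+s}$. If \eqref{folner} were false, we would have
\[
q_{n+s}\ge q_{n+s-1}+\frac{q'_{n+s}}{2p}\ge\Big(1+\frac1{2p\varkappa}\Big)q_n\quad\text{for all }n.
\]
This is impossible, because $q_n\ge1$ and $q_n$ grows at most polynomially.

Take $n$ from \eqref{folner} and fix $1\le r\le p$. We look for finite columns $f$, $g$ of height $p$ with spectra in $Q_n\cap[0,l]$. This gives $2pq_n$ unknown rational functions. The columns
\[
f-P_l(\vp g),\qquad g+P_l(\vp^\#f)
\]
have spectra in $Q_{n+1}\cap[0,l]$. We require that all their coefficients vanish, except for the coefficients of $e_a$, $0\le a\le\ve$, in the $r$-th entry of the second column. These are $2pq_{n+1}-q'_{n+1}<2pq_n$ homogeneous linear equations over the field of rational functions. So there is a non-zero solution. The exceptional entry $b_r$ is not zero, by the uniqueness for \eqref{disc}. After multiplication by a power of $\la$ we have $b_r\equiv b_r^0$, where $b_r^0\ne0$ is a linear combination of the $e_a$ with constant coefficients.

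Taking $r=1,\dots,p$ and using Step 1, we obtain a finite $2p\times p$ matrix $\mu=Xy$ with $y\equiv\diag\{b_1^0,\dots,b_p^0\}$. In particular, $\det y\ne0$. Hence $\Delta:=\det(\mu^\#\mu)=\det(y^\#cy)\ne0$, and $\Pi=\mu(\mu^\#\mu)^{-1}\mu^\#$ over the field of fractions of $\cR$. Thus $\Delta$ and $\Delta\Pi$ are finite.

\emph{Step 3.} For non-zero $f,g\in\cR$ with bounded spectra we have
\begin{equation}\label{tit}
\inf\spc(fg)=\inf\spc f+\inf\spc g.
\end{equation}
Indeed, for $t>0$ let $\nu_t(f)$ be the minimum of $m+ta$ over the terms $\la^{-m}e_a$ of $f$. It is attained at finitely many terms. The product of the minimal parts of $f$ and $g$ is not zero, and so $\nu_t(fg)=\nu_t(f)+\nu_t(g)$. It remains to note that $\nu_t(f)/t\to\inf\spc f$ as $t\to\infty$.

Let $\pi$ be an entry of $\Pi$, so that $\spc\pi\subset[-l_1,l_1]$. Put $a_0=\min\spc\Delta$. Divide the finite element $\Delta\pi$ by $\Delta$, starting from the lowest frequency. The frequencies which appear form a locally finite set. So after finitely many steps we obtain a finite quotient $\pi'$ with $\spc\pi'\subset(-\infty,l_1]$ and a finite remainder $\Delta(\pi-\pi')$ with spectrum in $(a_0+l_1,\infty)$. Since $\spc(\pi-\pi')\subset(-\infty,l_1]$, formula \eqref{tit} forces $\pi=\pi'$.
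\end{proof}

\begin{Tm}\label{main}
Let $\vp\in\cE$ be the Weyl function of $v$, let $\g$ be given by \eqref{gamma}, and let $0\le l_1<l_2\le\infty$. Then the following statements are equivalent:

{\rm(i)} $v$ is smooth on $(l_1,l_2)$;

{\rm(ii)} $\g$ vanishes on $(l_1,l_2)$;

{\rm(iii)} $v$ is pseudo-exponential on $(l_1,l_2)$.

\noindent Thus the set of singular points is the closure of $\{x>0:\g(x)\ne0\}$ in $(0,\infty)$. In particular, $l_*=\infty$ if and only if the set $\{x:\g(x)\ne0\}$ is locally finite.
\end{Tm}

\begin{proof}
Since the potentials $v_\psi$ are real analytic, (iii) implies (i), and it suffices to consider $l_2<\infty$. By Lemma \ref{vanish}, (i) implies (ii).

Assume (ii), and truncate $\vp$ as above. By Lemma \ref{finite}, $\Pi$ is finite. We also have $\Pi^\#=\Pi$ and $\Pi\equiv\diag\{0,I\}$. Hence
\[
Z:=L(l_1)^{-1}\Pi L(l_1)=\col{e_{-l_1}(F-\vp G)}{G}c^{-1}\big[e_{l_1}F^\#\quad A^\#\big]
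\]
is finite and has proper rational coefficients. By \eqref{spec}, the spectrum of $Z$ is non-negative, and the spectrum of its first block row lies in $[l_2-l_1,\infty)$. Therefore the function
\begin{equation}\label{EZ}
E(l_1-x)Z\quad\text{is bounded uniformly in }l_1\le x\le l_2.
\end{equation}

Consider
\[
H=W(l_1)^\#\,\Pi\,W(l_1)=B(l_1)^{-1}ZB(l_1).
\]
The first expression shows that $H$ is meromorphic in the plane with finitely many poles, that $H=H^\#$, and that $H$ is bounded for large $|\la|$ in every horizontal strip. The second expression shows that $H$ is bounded for $\Im\la<-M$, and hence also for $\Im\la>M$. So $H$ is a proper rational function. Letting $\la\to\infty$ along the real axis and using \eqref{rep}, we find $H(\infty)=\diag\{0,I\}$. Thus $\psi=H_{12}H_{22}^{-1}$ is rational and strictly proper.

For $l_1\le x\le l_2$ we have $L(x)^{-1}L(l_1)=E(l_1-x)$, and so
\[
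W_{l_1}(x-l_1)^\#\col{\psi}{I}=W(x)^\#W(l_1)H\col{0}{H_{22}^{-1}}
=B(x)^{-1}E(l_1-x)ZB(l_1)\col{0}{H_{22}^{-1}}.
\]
By \eqref{EZ} this is uniformly bounded. Hence $\psi$ is a Weyl function of $v(l_1+\cdot)$ on $[0,l_2-l_1]$, and Lemma \ref{basic}(c) gives (iii). The last assertion follows from Theorem \ref{layers}.
\end{proof}

\section{Inverse problem and commensurability of the delays}\label{comm}

In this section the sum \eqref{new} is finite. Real numbers are called \emph{commensurate} if they lie in one group $h\BZ$, $h\ge0$.

We attach to $\vp$ a graph with $p$ row vertices and $p$ column vertices. For each non-zero entry $(\phi_d)_{rs}$, an edge of length $d$ joins the column $s$ with the row $r$. Along a walk in this graph we record a height, which increases by $d$ on a step from a column to a row and decreases by $d$ on a step in the opposite direction. The total change of the height is the \emph{displacement} of the walk. We need the following condition:
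\begin{quote}
(C) For each vertex, the displacements of the closed walks starting at this vertex are commensurate.
\end{quote}
For example, (C) holds if there are real numbers $\xi_r$, $\eta_s$, $h$ such that $(\phi_d)_{rs}\ne0$ only for $d\in\xi_r+\eta_s+h\BZ$.

Let $\Omega$ be the set of $x\ge0$ for which some walk starts at a column at height $0$, ends at a row at height $x$, and has all its heights in $[0,x]$. By \eqref{gamma}, $\g$ vanishes outside $\Omega$.

\begin{La}\label{graph}
If {\rm(C)} holds, then $\Omega$ is locally finite. Otherwise, $\Omega$ has a least accumulation point $l_\Omega<\infty$, and $\Omega$ is dense in $[l_\Omega,\infty)$.
\end{La}

\begin{proof}
Under (C), the displacements of the walks between two given vertices lie in one coset of a group $h\BZ$. So $\Omega$ is locally finite.

Let (C) fail. The displacements of the closed walks at a vertex form a finitely generated group. Hence at some vertex there are closed walks $\pi_1$, $\pi_2$ with displacements $a>0$ and $-b<0$, where $a/b$ is irrational. Start at this vertex at height $0$. Each time we are at this vertex after a complete closed walk, follow $\pi_1$ if the height is less than $b$, and follow $\pi_2$ otherwise. The heights at these moments form an orbit of the rotation by $a$ modulo $a+b$, which is dense in $[0,a+b)$. So the heights of the resulting infinite walk are bounded. Their supremum is $\max(b+m_1,\,a+b+m_2)$, where $m_1$ and $m_2$ are the maximal heights of $\pi_1$ and $\pi_2$ started from $0$, and this supremum is not attained.

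Therefore the oscillations (maximal minus minimal height) of the initial segments of this walk take infinitely many values in a bounded interval. Each oscillation belongs to $\Omega$. Indeed, the minimum is attained at a column and the maximum at a row, and we can take the part of the walk between them, reversed if necessary. Thus $\Omega$ has a finite accumulation point.

Since there are finitely many vertices, we can find $x<x'$ in $\Omega$, arbitrarily close to $l_\Omega$, which are realized by walks $\pi$ and $\pi'$ with the same end vertices. Follow $\pi'$, and then repeat $m$ times the reversed $\pi$ followed by $\pi'$. This walk shows that $x'+m(x'-x)\in\Omega$ for all $m\ge0$, which proves the density.
\end{proof}

To the edge that corresponds to $(\phi_d)_{rs}$ we assign the number $\lim_{\la\to\infty}\la\,(\phi_d)_{rs}(\la)$. Denote the complex vector of these numbers by $\rho$.

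\begin{Tm}\label{matrix}
Let $\vp$ be a finite sum \eqref{new}.

{\rm(a)} If {\rm(C)} holds, then $l_*=\infty$. Formula \eqref{sol} then solves the inverse problem on the whole semi-axis, and all finite $x_n$ with $n\ge1$ belong to $\Omega$.

{\rm(b)} If {\rm(C)} fails, then $l_*\ge l_\Omega$. Moreover, $l_*=l_\Omega$ and $v$ is nowhere smooth on $(l_*,\infty)$ for all $\rho$ outside a set of Lebesgue measure zero. This set depends only on the graph and the lengths of its edges, and it contains no vector with positive entries.
\end{Tm}

\begin{proof}
By Theorem \ref{main}, the singular points lie in the closure of $\Omega$. Together with Theorem \ref{layers} and Lemma \ref{graph}, this gives (a) and the inequality in (b).

For $x\in\Omega$ choose a shortest walk realizing $x$. Suppose that it has $2n+1$ steps and goes from the column $s$ to the row $r$. By \eqref{gamma}, the coefficient of $\la^{-2n-1}$ in $(-1)^n\g(x)_{rs}$ is a non-zero polynomial in $\rho$ and $\overline\rho$ with non-negative integer coefficients. It is positive if the entries of $\rho$ are positive, and its zeros form a set of measure zero. Since $\Omega$ is countable, outside the union of these sets we have $\{x:\g(x)\ne0\}=\Omega$. It remains to apply Theorem \ref{main} and Lemma \ref{graph}.
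\end{proof}

\begin{Cy}
Let $\phi$ be any strictly proper rational matrix function, and let $D=\diag\{d_1,\dots,d_p\}\ge0$.

{\rm(a)} If $D'\ge0$ is diagonal and $R$, $R'$ are unitary, then $l_*=\infty$ for
\[
\vp=R'e^{-2i\la D'}\phi\,e^{-2i\la D}R.
\]

{\rm(b)} For $\vp$ of the form \eqref{old}, the equality $l_*=\infty$ holds for all $\phi$ and all matrices $R$ if and only if the numbers $d_m-d_1$ are commensurate. If they are not, then there are $\phi$ and $R$, with $R$ arbitrarily close to $I$, such that $v$ is nowhere smooth on some semi-axis.
\end{Cy}

\begin{proof}
Constant unitary factors do not change the singular points. Without them, the function in (a) satisfies (C), with $h=0$. In (b), commensurability implies (C). If it fails, take $\phi=C/\la$, where all the entries of $C$ and $R$ are positive, and apply Theorem \ref{matrix}(b).
\end{proof}

For $p>1$ the exceptional set in Theorem \ref{matrix}(b) cannot be omitted, since a unitary $R$ in \eqref{old} may destroy (C) without changing $l_*$. For $p=1$, condition (C) is necessary with no exceptions.

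\begin{Tm}\label{scalar}
Let $p=1$ and $\vp=\sum_{m=1}^N\phi_{d_m}e_{d_m}$, where $0\le d_1<\dots<d_N$ and all $\phi_{d_m}\ne0$.

{\rm(a)} We have $l_*=\infty$ if and only if the numbers $d_m-d_1$ are commensurate. Otherwise,
\begin{equation}\label{bound}
l_*\le d_N+d_{N-1}-d_1.
\end{equation}

{\rm(b)} If $N\ge3$ and $d_2-d_1,\dots,d_N-d_1$ are linearly independent over $\BQ$, then $v$ is nowhere smooth on $(d_2+d_3-d_1,\infty)$. If in addition $N=3$, then equality holds in \eqref{bound}.
\end{Tm}

\begin{proof}
If $d_1>0$, the first step of \eqref{step} gives $x_1=d_1$ and $\vp_1=e_{-d_1}\vp$. So we may assume that $d_1=0$.

(a) The commensurate case is contained in Theorem \ref{matrix}. In the other case, two delays $d$, $d'$ are linearly independent over $\BQ$. Complete $d$, $-d'$ to a basis of the $\BQ$-span of the delays, and let $\prec$ be the lexicographic order with respect to this basis. The greatest and the least delays in this order, $d_+$ and $d_-$, satisfy $d_-\prec0\prec d_+$. By construction, all $\delta_m$ belong to the same span.

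Let $x_n<\infty$ and put $U_0=w_0(0)$. By \eqref{Wpsi}, \eqref{U} and \eqref{sol}, for all finite $x\in[x_n,x_{n+1}]$ we have
\begin{equation}\label{prod}
\col{f}{g}:=U_0E(\delta_0)U_1\cdots E(\delta_{n-1})U_n\col01=W(x)w_n(x-x_n)\col01.
\end{equation}
Lemma \ref{basic}(a) gives $f-\vp g=O(e_x)$ for these $x$. So every frequency of the finite sum $f-\vp g$ is at least $x_{n+1}$.

All four entries of each $U_m$ are non-zero. For the diagonal entries this follows from $U_m(\infty)=I_2$. For $(U_m)_{12}$ it follows from \eqref{U}, or from $\psi_0\ne0$ if $m=0$. For $(U_m)_{21}$ it then follows from $U_m^\#=U_m^{-1}$. Expanding \eqref{prod}, we see that $f$ and $g$ are sums over the subsets $J\subset\{0,\dots,n-1\}$ of non-zero terms with the frequencies $\sum_{m\in J}\delta_m$. The $\prec$-greatest and the $\prec$-least of these frequencies are
\[
s_+=\sum_{m<n,\ \delta_m\succ0}\delta_m,\qquad s_-=\sum_{m<n,\ \delta_m\prec0}\delta_m,
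\]
and each of them comes from only one $J$. Hence $s_++d_+$ and $s_-+d_-$ occur in $\vp g$ and do not occur in $f$. Thus $x_{n+1}\le s_\pm+d_\pm$, and in particular $x_{n+1}<\infty$. Adding the two inequalities and using $s_++s_-=x_n<x_{n+1}$, we obtain
\[
x_{n+1}<d_++d_-\le d_N+d_{N-1}.
\]
This holds for all $n$ and proves \eqref{bound}.

(b) Put $a=d_2$ and $b=d_3$. The points $x=ma-nb>a+b$ with integers $m,n\ge0$ are dense in $(a+b,\infty)$, and for them $m>n$. By Theorem \ref{main}, it suffices to show that $\g(x)\ne0$ at these points.

For a walk from $0$ to $x$, linear independence determines the difference between the numbers of upward and downward steps of each length. So each term in \eqref{gamma} has the form
\[
\pm\,\phi_a^m(\phi_b^\#)^n(\phi_0^\#)^{m-n-1}\prod_{d\in\cD}(\phi_d\phi_d^\#)^{n_d},\qquad n_d\ge0.
\]
The terms in which all $n_d=0$ are equal to each other, including the sign. All other terms are of higher order in $1/\la$. So it is enough to find one walk in $[0,x]$ with all $n_d=0$.

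Make $m$ upward steps of length $a$. After each of them but the last, step down by $b$ if the height is at least $b$ and fewer than $n$ such steps have been made. Otherwise, step down by $0$. As long as fewer than $n$ steps of length $b$ have been made, the height stays below $a+b$. The final height is at least $x>a+b$, so all $n$ of these steps are made. After that the height increases to $x$. This is the required walk.

Finally, let $N=3$ and $l<a+b$. A step $\pm a$ or $\pm b$ between two points of $[0,l]$ is a step of the rotation by $a$ modulo $a+b$, or of its inverse. Both the forward and the backward orbits of $0$ enter $(l,a+b)$. Hence only finitely many points can be reached from $0$ within $[0,l]$, and $\Omega\cap[0,l]$ is finite. Thus $l_*\ge a+b$.
\end{proof}

\begin{Rk}
Intervals of smoothness beyond $l_*$ do occur, so Theorem \ref{main} gives pseudo-exponential pieces which Theorem \ref{layers} does not reach. Let $0<a<b$ with $a/b$ irrational, let $T>a+b$, and let $p=4$. Let the only non-zero column of $\vp$ be the first one, with the entries
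\[
\frac{1+e_a+e_b}{\la},\qquad\frac{e_T(1-e_a)}{\la},\qquad\frac{e_T(1-e_b)}{\la},\qquad\frac{e_T(e_a-e_b)}{\la}.
\]
On $[0,T)$ only the first entry matters. So $l_*=a+b$ and $v$ is nowhere smooth on $(a+b,T)$. On the other hand, $\vp^\#\vp=\diag\{9\la^{-2},0,0,0\}$. Hence $G_l=(I+\vp^\#\vp)^{-1}$ and $F_l=\vp G_l$ for $l\ge T+b$. Thus $\g$ vanishes on $(T+b,\infty)$, and $v$ is pseudo-exponential there.

Two questions remain open. On an interval of smoothness beyond $l_*$, our expression for $\psi$ involves $W(l_1)$, and we have no procedure to find $\psi$ in finitely many steps. Also, we do not know whether a finite scalar sum with incommensurate $d_m-d_1$, not covered by Theorem \ref{matrix}(b) or Theorem \ref{scalar}(b), can have intervals of smoothness arbitrarily far from the origin.
\end{Rk}

\end{document}
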